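\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmnn}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\one}{\mathbf{1}}

\title{\textbf{Optimal Recovery of Block Models\\ down to the Kesten--Stigum Threshold}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace*{-1.2cm}
\begin{center}
\begin{minipage}{0.8\textwidth}
Chin and Sly \cite{CS20} showed that noise on the leaves of a $q$-state broadcast tree does not affect the accuracy of reconstruction when $\lambda^2d>C(q)$. Gu and Polyanskiy \cite{GP} weakened the hypothesis to $\lambda^2d>1+C\max\{\lambda,q^{-1}\}\log q$. We prove that once $q$ exceeds an absolute constant, $\lambda^2d\ge1$ is enough. This holds on regular and Poisson trees, for both signs of $\lambda$, and for every noise that distinguishes the labels. The constant $1$ cannot be lowered. For every $q\ge 3$, the condition $\lambda^2d\ge1+C(1-\lambda)$ is enough, with $C$ absolute. In these ranges, when $\lambda^2d>1$, we obtain a polynomial time algorithm for the sparse block model whose accuracy is arbitrarily close to optimal.
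\end{minipage}
\end{center}

\section{Introduction}
\subsection{Background}
In the sparse stochastic block model, each of $n$ vertices receives an independent uniform label in $[q]$. Two vertices are joined with probability $a/n$ if their labels agree and $b/n$ otherwise. The average degree is $d=(a+(q-1)b)/q$, and the correlation along an edge is $\lambda=(a-b)/(qd)$. Decelle, Krzakala, Moore and Zdeborov\'a \cite{DKMZ} predicted that above the Kesten--Stigum threshold $\lambda^2d=1$, belief propagation labels the largest possible fraction of vertices correctly.

Mossel, Neeman and Sly \cite{MNS} related this prediction to a question on trees. No algorithm can beat an observer who sees the true labels far from a vertex, while a rough initial partition supplies noisy versions of those labels. So one wants to know when the noisy and the true labels are equally useful. For $q=2$ this was proved for large $\lambda^2d$ in \cite{MNS}, for $\lambda^2d>3.513$ by Abbe, Cornacchia, Gu and Polyanskiy \cite{ACGP}, and for all $\lambda^2d>1$ by Yu and Polyanskiy \cite{YP}.

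For $q\geq3$, Chin and Sly \cite{CS20,CS21} proved it for $\lambda^2d>C(q)$ and noise close to the identity. The strongest result we know of is that of Gu and Polyanskiy \cite{GP}, which allows arbitrarily strong noise of full rank and assumes
\begin{equation}\label{eq:GP}
\lambda^2d>1+C\max\{\lambda,q^{-1}\}\log q .
\end{equation}
This condition stays away from the threshold for every fixed $q$, and it fails for any fixed $d$ and $\lambda>0$ when $q$ is large. Recently Lee \cite{Lee} showed that for fixed $d,\lambda$ with $\lambda d>1$, the difference between the two accuracies tends to zero as $q\to\infty$. That result does not give equality for any finite $q$. In this paper we prove equality on the whole Kesten--Stigum range for every sufficiently large $q$.

\subsection{Main Definitions}
Let $q\ge3$ and $-\frac1{q-1}\le\lambda<1$. The tree has root $\rho$ and is either \emph{regular}, with $d$ children per vertex, or \emph{Poisson}, with $\mathrm{Pois}(d)$ children per vertex. We write $g(z)=z^d$ or $g(z)=e^{d(z-1)}$ for the offspring generating function. With $J$ the all-ones matrix, put
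\[ M_\eta=\eta I+\frac{1-\eta}{q}J,\qquad M=M_\lambda . \]
The label $\sigma_\rho$ is uniform, and labels pass from parent to child independently according to $M$. Let $L_m(u)$ be the set of descendants of $u$ at distance $m$, and let $L_m=L_m(\rho)$.

A \emph{noise matrix} $\Delta$ is a stochastic matrix with $q$ rows and finitely many columns. Given $\sigma$, the noisy labels $\tau_v$ are drawn independently from the rows $\Delta_{\sigma_v,\cdot}$. The \emph{exact data} and \emph{noisy data} at level $m$ consist of the first $m$ levels of the tree together with $\sigma_{L_m}$ and $\tau_{L_m}$ respectively. Let $X^{(m)}$ and $W^{(m)}$ be the posterior distributions of $\sigma_\rho$ given the exact and the noisy data. The two reconstruction accuracies are
\[ E_m=\E\max_iX^{(m)}(i),\qquad \tilde E_m=\E\max_iW^{(m)}(i). \]
The sequence $E_m$ is nonincreasing, and $W^{(m)}$ is the conditional expectation of $X^{(m)}$ given the noisy data.

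\subsection{Main Results}
\begin{thm}\label{thm:main}
There are absolute constants $q_0$ and $C_0$ with the following property. Consider a regular or Poisson tree, and suppose that either
\begin{enumerate}
\item[(a)] $q\ge q_0$ and $\lambda^2d\ge1$, or
\item[(b)] $\lambda^2d\ge1+C_0(1-\lambda)$.
\end{enumerate}
Then for every noise matrix with pairwise distinct rows, $\E\|X^{(m)}-W^{(m)}\|_1\to0$. In particular,
\[ \lim_{m\to\infty}E_m=\lim_{m\to\infty}\tilde E_m . \]
\end{thm}

Part (a) includes the threshold itself. Parts (a) and (b) together show that $\lambda^2d\ge1+C(1-\lambda)/q$ suffices for all $q$, which improves \eqref{eq:GP} up to the value of the absolute constant. Distinct rows are necessary, since equal rows $i,j$ force $W^{(m)}(i)=W^{(m)}(j)$. The next proposition concerns the other hypotheses.

\begin{prop}\label{prop:sharp}
\begin{enumerate}
\item[(i)] On a regular or Poisson tree with $\lambda^2d<1$, we have $\tilde E_m\to1/q$ when $\Delta=M_\eta$ and $\eta>0$ is small.
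\item[(ii)] For every $q\ge5$ there are Galton--Watson trees with bounded offspring and $\lambda^2d$ arbitrarily large on which $\limsup\tilde E_m<\lim E_m$ for some $\Delta=M_\eta$ with $\eta>0$.
\end{enumerate}
\end{prop}

Part (i) is essentially due to Janson and Mossel \cite{JM}; see also \cite{GP}. Sly \cite{Sly} proved that for $q\geq5$, on every regular tree with $d\ge2$, there are values $\lambda>0$ with $\lambda^2d<1$ and $\lim E_m>1/q$. Hence the constant $1$ in (a) is optimal. Part (ii) shows that Theorem \ref{thm:main} is false for general offspring distributions. Behavior of this kind was predicted for other inference problems in \cite{RSZ}.

We do not settle the question for all $q$. For $3\le q<q_0$, Theorem \ref{thm:main} says nothing about the window $1<\lambda^2d<1+C_0(1-\lambda)$. Our constants are effective but large, and we have not computed them.

The \emph{accuracy} of an estimator in the block model is the expected fraction of vertices it labels correctly, after the best permutation of $[q]$. In the next theorem $q,a,b$ are fixed and known, and $E_m$ refers to the Poisson tree.

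\begin{thm}\label{thm:alg}
Suppose that $\lambda^2d>1$ and that (a) or (b) holds. No estimator has accuracy greater than $\lim E_m+o(1)$ as $n\to\infty$. For every $\epsilon>0$, some polynomial time algorithm has accuracy at least $\lim E_m-\epsilon-o(1)$.
\end{thm}

The proof of Theorem \ref{thm:main} has the same two stages as in \cite{MNS,CS20}: we show that the noisy data are informative, and then that their distance from the exact data contracts. Majority estimates degenerate at the threshold, so Section \ref{sec:maj} replaces them with a product statistic. Section \ref{sec:hell} obtains a contraction when $|\lambda|d\ge C\log q$, using the Bhattacharyya coefficient as in \cite{ACGP,GP}. Section \ref{sec:ent} contains the main new step, a criterion for the contraction of conditional entropy in which no factor depending on $q$ is lost. Section \ref{sec:anc} verifies this criterion in the remaining range. Section \ref{sec:proof} completes the proofs on trees, and Section \ref{sec:alg} gives the algorithm.

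\section{Amplified Majority Method}\label{sec:maj}
In Sections \ref{sec:maj}--\ref{sec:anc} we assume $\lambda^2d\ge1$. We use the parameters
\[ \beta=\frac{1-\lambda}{q},\qquad \mu=|\lambda|d,\qquad \chi=1-\frac1\mu,\qquad \zeta=\frac\beta\chi . \]
Since $\mu\ge1/|\lambda|$, we have $1<d\le\mu^2$ and $\chi\ge1-|\lambda|$. It follows that $\beta\le\zeta\le3/q\le1$. The letters $c,C$ denote positive constants that may change from line to line. They are absolute unless we say otherwise.

We first reduce to symmetric noise. We then build a test for the event $\sigma_\rho=1$ whose false positive rate is of order $\beta$.

\subsection{Reduction to Symmetric Noise}
\begin{lemma}\label{lem:reduce}
It suffices to prove Theorem \ref{thm:main} for $\Delta=M_\eta$ with $\eta>0$.
\end{lemma}
\begin{proof}
Let $\mathcal V_\ell$ be the space of functions $i\mapsto\E[h\mid\sigma_\rho=i]$, where $h$ is a bounded function of the noisy data at level $\ell$. It contains the constants, and $Mf-\lambda f$ is always constant, so $M\mathcal V_\ell=\mathcal V_\ell$. The root has at least two children with positive probability. Multiplying functions of the first two subtrees on this event shows that $\mathcal V_{\ell+1}$ contains all products of two elements of $\mathcal V_\ell$. Since the rows of $\Delta$ are distinct, $\mathcal V_0$ contains an injective function $f$. If $2^\ell\ge q$, then $\mathcal V_\ell$ contains $1,f,\dots,f^{q-1}$ and so equals $\mathbb R^q$.

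Choose bounded $h_1,\dots,h_q$ with $\E[h_j\mid\sigma_\rho=i]=\one\{i=j\}-1/q$. After subtracting their average, we may assume that $\sum_jh_j=0$. For small $\eta>0$, reporting $j$ with probability $1/q+\eta h_j$ simulates the noise $M_\eta$ applied to $\sigma_\rho$.

Do this at every vertex of $L_{m-\ell}$, and let $W'$ be the resulting posterior at the root. Then $W',W^{(m)},X^{(m)},X^{(m-\ell)}$ is a martingale, so
$\E\|X^{(m)}-W^{(m)}\|_2^2\le\E\|X^{(m-\ell)}-W'\|_2^2$.
\end{proof}

From now on $\Delta=M_\eta$. A \emph{statistic of level $m$} is a function of the first $m$ levels of the tree, the indicators $\one\{\tau_v=1\}$ for $v\in L_m$, and independent coin flips. We write $\P_1$ for its law given $\sigma_\rho=1$, and $\P_0$ for its law given $\sigma_\rho=j$, which is the same for all $j\ne1$.

\subsection{Majority Calculation}
At the threshold, each step of the linear majority recursion adds to the variance. We use a product instead of a sum, and its quadratic term more than compensates. A similar gain over linear statistics appears in the study of a single hidden community \cite{HWX}.

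\begin{prop}\label{prop:amp}
Suppose that $\zeta\le10^{-3}$ or $\lambda^2d\ge2$, and let $v_*=400\beta/\chi^2$. For all large $m$ there is a statistic $S$ of level $m$ with
\[ \E_0S=0,\qquad \E_1S=1,\qquad \Var_0S\le v_*,\qquad \Var_1S\le v_*+2/\chi . \]
\end{prop}
\begin{proof}
Put $K=2/\chi$. Call $v$ \emph{admissible} at level $m$ if such a statistic exists with $v$ in place of $v_*$. An affine function of $\one\{\tau_\rho=1\}$ shows that some $v$ is admissible at level $0$.

Suppose $v$ is admissible at level $m$. For a child $u$ of the root, let $S_u$ be the statistic of its subtree, and let $Y_u=(S_u-\beta)/\lambda$. The child has label $1$ with probability $\beta$ under $\P_0$ and $\beta+\lambda$ under $\P_1$. Hence $\E_0Y_u=0$, $\E_1Y_u=1$, and
\begin{equation}\label{eq:Y}
\lambda^2\E_0Y_u^2\le v+\beta(K+1),\qquad \lambda^2\E_1Y_u^2\le v+(\beta+|\lambda|)(K+1).
\end{equation}
Set $\nu=(v+\beta(K+1))/(\lambda^2d)$. Since $(K+1)/\mu=(K+1)(1-\chi)\le K-1$, we get $\E_0Y_u^2\le d\nu$ and $\E_1Y_u^2\le d(\nu+K-1)$. Define
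\[ \delta=\frac1{10(\nu+K)},\qquad \Pi=\prod_{u\in L_1}\Big(1+\frac\delta dY_u\Big),\qquad \pi=\E_1\Pi=g\Big(1+\frac\delta d\Big),\qquad S'=\frac{\Pi-1}{\pi-1}. \]
Then $\E_0S'=0$ and $\E_1S'=1$. For both kinds of tree, conditional independence of the subtrees gives
\[ \pi-1\ge\delta+\delta^2/4,\qquad \Var_0\Pi\le e^{\delta^2\nu}-1,\qquad \Var_1\Pi\le\pi^2\big(e^{\delta^2(\nu+K-1)}-1\big). \]
Both exponents are at most $\delta/10$, and $\delta\le1/20$. Using $e^x-1\le xe^x$, we obtain
\begin{align*}
\Var_0S'&\le\frac{\nu e^{\delta/10}}{1+\delta/2}\le\nu\Big(1-\frac\delta4\Big),\\
\Var_1S'&\le(\nu+K-1)e^{\delta/10}(1+\delta)^2\le(\nu+K-1)(1+3\delta)\le\nu+K-\frac7{10}.
\end{align*}
Since $\nu\delta/4\le1/40$, the number
\[ v'=\nu\Big(1-\frac\delta4\Big)=\nu-\frac{\nu}{40(\nu+K)} \]
is admissible at level $m+1$. It is an increasing function of $\nu$.

Note that $\beta(K+1)\le3\zeta$ and $v_*=200\zeta K$. Suppose $v\ge v_*$. If $\zeta\le10^{-3}$, then
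\[ v'\le v+3\zeta-\frac{v_*}{40(v_*+K)}\le v-\zeta . \]
If $\lambda^2d\ge2$, then $v'\le(v+3\zeta)/2\le v-\zeta$ as well. Any number larger than an admissible one is admissible. So $v_*$ becomes admissible after finitely many steps and remains so.
\end{proof}

\subsection{Flags}
\begin{lemma}\label{lem:flag}
If $\zeta$ is smaller than an absolute constant, then for all large $m$ there is an event $F$, whose indicator is a statistic of level $m$, with $\P_1(F)=c\chi$ and $\P_0(F)\le C\beta$.
\end{lemma}
\begin{proof}
Let $A$ be the event that $L_m$ is nonempty. We claim that $\P(A)\le7\chi$ for large $m$. This is trivial if $\chi\ge1/4$. Otherwise $d\le\mu^2<2$, so the tree is Poisson, and its survival probability is at most $2(d-1)\le2(\mu^2-1)<7\chi$.

Take $S$ from Proposition \ref{prop:amp}. On $A^c$ it has the same law under $\P_0$ and $\P_1$. For small $\zeta$ it follows that
\[ \E_1[S;A]=1+\E_0[S;A]\ge1-\sqrt{7\chi v_*}=1-\sqrt{2800\zeta}\ge3/4 . \]
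Let $F=A\cap\{S>1/(28\chi)\}$. Then $\E_1[S;F]\ge1/2$ and $\E_1S^2\le403/\chi$, so $\P_1(F)\ge c\chi$ by Cauchy--Schwarz. Chebyshev's inequality gives $\P_0(F)\le(28\chi)^2v_*\le C\beta$. Intersecting $F$ with an independent coin flip makes the first bound an equality.
\end{proof}

We say that a vertex is \emph{flagged} if $F$ occurs in its subtree.

\section{Contraction of Noisy and Non-noisy Estimates}\label{sec:hell}
This section treats large $\mu$. The contraction argument is that of \cite{ACGP,GP}, and the new input is Proposition \ref{prop:amp}. For a probability vector $x$ let $\Phi(x)=\sum_{i\ne j}\sqrt{x_ix_j}$. Its second derivative in the direction $v$ is $-\frac12\mathcal H_x(v)$, where
\[ \mathcal H_x(v)=\sum_{i<j}\sqrt{x_ix_j}\Big(\frac{v_i}{x_i}-\frac{v_j}{x_j}\Big)^2 . \]

\begin{lemma}\label{lem:hess}
If $x$ is a positive probability vector and $\sum_iv_i=0$, then $\|v\|_2^2\le8q^2\mathcal H_x(v)$ and $\mathcal H_{Mx}(v)\le16q^4\mathcal H_x(v)$.
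\end{lemma}
\begin{proof}
Let $x_1$ be the largest entry, and put $f_i=v_i/x_i$. Then $T=\sum_{j>1}\sqrt{x_j}(f_j-f_1)^2$ is at most $\sqrt q\,\mathcal H_x(v)$. Since $f_1=-\sum_{j>1}x_j(f_j-f_1)$, we have $f_1^2\le T$. Therefore
\[ T':=\sum_{j>1}v_j^2x_j^{-3/2}=\sum_{j>1}\sqrt{x_j}f_j^2\le2T+2\sqrt q\,T\le4q\mathcal H_x(v). \]
The first claim follows from $v_1^2\le q\sum_{j>1}v_j^2$. Each entry $y_i$ of $y=Mx$ lies between $x_i$ and $(1-x_i)/(q-1)$, so $y_1,y_j\ge x_j/q$ for every $j>1$. Thus
\[ \mathcal H_y(v)\le2\sqrt q\sum_iv_i^2y_i^{-3/2}\le2\sqrt q\,(q+1)q^{3/2}T'\le16q^4\mathcal H_x(v).\qedhere \]
\end{proof}

\begin{prop}\label{prop:hell}
There is an absolute constant $C_1\ge2$ such that, if the hypothesis of Proposition \ref{prop:amp} holds and $s:=\min\{\mu,q\lambda^2d\}\ge C_1\log q$, then $\E\|X^{(m)}-W^{(m)}\|_1\to0$.
\end{prop}
\begin{proof}
Define
\[ B_m=\frac{\E\Phi(X^{(m)})}{q-1},\qquad B_m'=\frac{\E\Phi(MX^{(m)})}{q-1}, \]
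and define $\tilde B_m,\tilde B_m'$ in the same way from $W^{(m)}$. By symmetry, $B_m$ is the Bhattacharyya coefficient $\int\sqrt{dP\,dQ}$ of the laws of the exact data given two different root labels. The number $B_m'$ is the same coefficient for the data below a child, given two different labels of its parent. This coefficient is multiplicative over independent observations, so $B_{m+1}=g(B'_m)$ and $\tilde B_{m+1}=g(\tilde B'_m)$.

By Lemma \ref{lem:hess}, the function $\Phi(Mx)-16q^4\lambda^2\Phi(x)$ is convex on the simplex. Jensen's inequality gives $\tilde B_m'-B_m'\le16q^4\lambda^2(\tilde B_m-B_m)$. Put $h=1-\tilde B'_m$. Since $g$ is convex and $g'(1-h)\le de^{-dh/2}$,
\[ \tilde B_{m+1}-B_{m+1}\le16q^4\lambda^2d\,e^{-dh/2}(\tilde B_m-B_m). \]

For large $m$, take $Y_u$ as in \eqref{eq:Y} with $v=v_*$. Since $\chi\ge1/2$, we have
\[ \E_0Y_u^2+\E_1Y_u^2\le C(\beta+|\lambda|)/\lambda^2\le Cd/s . \]
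By Cauchy--Schwarz, $1=(\E_1Y_u-\E_0Y_u)^2\le4h(\E_0Y_u^2+\E_1Y_u^2)$, and so $dh\ge cs$. As $\lambda^2d\le s$, the contraction factor is at most $16q^4se^{-cs/2}$. This is at most $1/2$ if $C_1$ is large. Hence $\tilde B_m-B_m\to0$. By the first part of Lemma \ref{lem:hess} the function $\Phi$ is strongly concave, so $\E\|X^{(m)}-W^{(m)}\|_2^2\to0$.
\end{proof}

\section{Contraction of Entropy}\label{sec:ent}
The factor $q^4$ above cannot be absorbed when $\mu$ is small. We now take $\lambda>0$ and work with entropy instead. The idea is that extra information about one child matters only to the extent that its siblings leave the root undetermined.

The \emph{sibling tree} is defined like the original tree, except that the offspring generating function of its root is $g'/d$. Its root thus has $d-1$ children in the regular case and $\mathrm{Pois}(d)$ children in the Poisson case. We write $d_*\in\{d-1,d\}$ for the mean. Let $R$ denote the noisy data of the sibling tree at some level, together with any coin flips.

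\subsection{Residual Variance}
The following lemma turns a test for one label into an estimate for an arbitrary function of the label, under an arbitrary prior.

\begin{lemma}\label{lem:list}
Let $V\ge0$ be a bounded statistic of the sibling tree, and put
\[ e_1=\E_1(1-V)^2+2\E_0V,\qquad e_0=\E_0V^2 . \]
If the root label $\sigma$ has any distribution $y$, and $\sum_iy_if_i=0$, then
\[ \E\Var(f_\sigma\mid R)\le\sum_i(y_ie_1+e_0)f_i^2 . \]
\end{lemma}
\begin{proof}
Let $p$ be the posterior of $\sigma$ given $R$ under the uniform prior. Under that prior define $\psi(p_1)=\E[V\mid p_1]\one\{p_1\ge1/q\}$. The laws of $R$ given $\sigma=1$ and given $\sigma\ne1$ have densities $qp_1$ and $q(1-p_1)/(q-1)$. Replacing $V$ by $\psi(p_1)$ therefore does not decrease $\E_1V-\E_0V$, and does not increase either second moment. Since $e_1=1-2(\E_1V-\E_0V)+\E_1V^2$, we may assume that $V=\psi(p_1)$.

Now give $\sigma$ the distribution $y$. Let $w_1\ge\dots\ge w_q$ be the sorted entries of $p$, and let $I_k$ be the label in position $k$, with ties broken at random. By symmetry, $w$ is independent of $\sigma$. Given $w$ and $\sigma$, the label $\sigma$ is in position $k$ with probability $w_k$, and the other labels are in uniformly random order.

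We claim that if $k\ne l$ and $w_k,w_l\ge1/q$, then $f_{I_k}$ and $f_{I_l}$ have nonpositive covariance given $w$. For $i\ne j$,
\[ \P(I_k=i,I_l=j\mid w)=\frac{w_ky_i+w_ly_j}{q-1}+\frac{(1-w_k-w_l)(1-y_i-y_j)}{(q-1)(q-2)} . \]
This is an affine function of $y_i,y_j$ with nonnegative coefficients, because $(q-1)w_k+w_l\ge1$ and $(q-1)w_l+w_k\ge1$. So it has the form $\alpha_i+\alpha'_j$ with $\alpha,\alpha'\ge0$. Put $\bar f_i=f_i-\frac1q\sum_jf_j$. Then
\[ \E[\bar f_{I_k}\bar f_{I_l}\mid w]=-\sum_i(\alpha_i+\alpha'_i)\bar f_i^2\le0,\qquad \E[\bar f_{I_k}\mid w]=\frac{qw_k-1}{q-1}\sum_iy_i\bar f_i . \]
The means for $k$ and $l$ have a nonnegative product, and the claim follows.

Let $U=\sum_i\psi(p_i)f_i=\sum_k\psi(w_k)f_{I_k}$. Since $\psi\ge0$ vanishes below $1/q$, the claim gives
\[ \E\Var(U\mid w)\le\sum_if_i^2\,\E\psi(p_i)^2\le\sum_i(y_i\E_1V^2+\E_0V^2)f_i^2 . \]
From $\sum_iy_if_i=0$ we get $\E[f_\sigma U]=(\E_1V-\E_0V)\sum_iy_if_i^2$. Also $f_\sigma$ has mean zero and is independent of $\E[U\mid w]$. The lemma follows by expanding the right side of
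\[ \E\Var(f_\sigma\mid R)\le\E\big(f_\sigma-U+\E[U\mid w]\big)^2.\qedhere \]
\end{proof}

\subsection{Contraction Property}
\begin{defn}
The \emph{siblings are informative} if there is $\kappa<1$ such that, at every large level, the sibling tree has a bounded statistic $V\ge0$ with
\begin{equation}\label{eq:crit}
\mu\big(\E_1(1-V)^2+2\E_0V\big)\le\kappa,\qquad \mu\,\E_0V^2\le\kappa\beta .
\end{equation}
\end{defn}

\begin{prop}\label{prop:ent}
If $\lambda>0$ and the siblings are informative, then $\E\|X^{(m)}-W^{(m)}\|_1\to0$.
\end{prop}
\begin{proof}
Write $H$ for entropy, and let $D_m=\E H(W^{(m)})-\E H(X^{(m)})$. This is the mutual information between $\sigma_\rho$ and the exact data, given the noisy data. By Pinsker's inequality it suffices to prove that $D_{m+1}\le\kappa D_m$ for large $m$.

Condition on the number of children of the root. Let $\mathcal X_j$ and $\mathcal W_j$ be the exact and noisy data in the $j$th subtree, and let $\mathcal W=(\mathcal W_j)_j$. The $\mathcal X_j$ are independent given $\sigma_\rho$ and $\mathcal W$. Hence
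\[ I(\sigma_\rho;(\mathcal X_j)_j\mid\mathcal W)\le\sum_jI(\sigma_\rho;\mathcal X_j\mid\mathcal W). \]
Let $R$ be the noisy data of the sibling tree at level $m+1$, and let $\Psi(x)$ be the conditional entropy of its root label given $R$ when that label has distribution $Mx$. Averaging the last display over the number of children size-biases that number, and gives
\begin{equation}\label{eq:chain}
D_{m+1}\le d\,\big(\E\Psi(W^{(m)})-\E\Psi(X^{(m)})\big).
\end{equation}

Let $x$ be a positive probability vector and let $\sum_iv_i=0$. Put $y_i=\lambda x_i+\beta$ and $f_i=\lambda v_i/y_i$. Direct differentiation shows that the second derivative of $\Psi$ at $x$ in the direction $v$ is $-\E\Var(f_\sigma\mid R)$, where $\sigma$ has distribution $y$. The second derivative of $H$ is $-\sum_iv_i^2/x_i$. With $z_i=\beta/y_i$ we have $y_if_i^2=\lambda(1-z_i)v_i^2/x_i$. Lemma \ref{lem:list} and \eqref{eq:crit} now give
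\[ d\,\E\Var(f_\sigma\mid R)\le\frac{d\kappa}{\mu}\sum_i(1+z_i)y_if_i^2=\kappa\sum_i(1-z_i^2)\frac{v_i^2}{x_i}\le\kappa\sum_i\frac{v_i^2}{x_i}. \]
Thus $d\Psi-\kappa H$ is convex. By Jensen's inequality, the right side of \eqref{eq:chain} is at most $\kappa D_m$.
\end{proof}

\section{From $C\log q$ to the Threshold}\label{sec:anc}
We continue to assume $\lambda>0$, and we verify \eqref{eq:crit}. When false flags are rare, flags in two different subtrees of a vertex nearly determine its label. This observation goes back to Mossel \cite{Mos} and Mossel and Steel \cite{MS}, and it is also central in \cite{Lee}. For large $\mu$ it is enough to apply it at the root. For bounded $\mu$ we apply it to the common ancestor of all the flags, and discount by the depth of that ancestor.

\subsection{Large $\mu$}
\begin{lemma}\label{lem:largemu}
There are absolute constants $\mu_*\ge2$ and $c_*>0$ such that the siblings are informative whenever $\mu\ge\mu_*$ and $\mu^5\beta\le c_*$.
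\end{lemma}
\begin{proof}
Here $\zeta\le2\beta$, so Lemma \ref{lem:flag} applies. Let $V$ indicate that at least two children of the root are flagged. Under $\P_1$, the number of flagged children is binomial or Poisson with mean at least $c\mu$. Hence $\E_1(1-V)^2\le1/(4\mu)$ if $\mu_*$ is large. Under $\P_0$, each child is flagged with probability at most $C\beta$, so $\E_0V=\E_0V^2\le Cd^2\beta^2\le C\mu^4\beta^2$. Thus \eqref{eq:crit} holds with $\kappa=1/2$ if $c_*$ is small.
\end{proof}

\subsection{Percolation Calculation}
Declare each edge \emph{open} with probability $\lambda$. A child copies its parent's label across an open edge, and otherwise draws a uniform label. The \emph{cluster} of a vertex is the set of its descendants joined to it by open paths. Let $\theta>0$ be the probability that a cluster is infinite, and let $\omega=\lambda\theta$.

Let $Z$ be the number of children of a vertex that are joined to it by open edges and have infinite clusters. Then $Z$ is $\mathrm{Bin}(d,\omega)$ or $\mathrm{Pois}(d\omega)$, and $\theta=\P(Z\ge1)$. Put
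\[ r=\P(Z=1\mid Z\ge1)=\lambda g'(1-\omega),\qquad \Lambda=2\,\P(Z=2\mid Z\ge2). \]
The corresponding count $Z_*$ at the root of the sibling tree satisfies
\begin{equation}\label{eq:Zstar}
\P(Z_*=0)=\frac{g'(1-\omega)}d=\frac r\mu,\qquad \P(Z_*=1)=\frac{\omega g''(1-\omega)}d=\frac{\Lambda(1-r)}{\mu}.
\end{equation}

Given that a cluster is infinite, let $N$ be the depth of its first vertex with $Z\ge2$. Then $\P(N=n)=(1-r)r^n$. For $\gamma\in[0,1)$, with the convention $0^0=1$, define
\[ a_j=\E\gamma^{jN}=\frac{1-r}{1-r\gamma^j},\qquad \varrho=\frac{a_1}{\sqrt{a_2}},\qquad\text{so that}\qquad \varrho^2=1-r\Big(\frac{1-\gamma}{1-r\gamma}\Big)^2 . \]
The next lemma chooses the discount $\gamma$ and a weight $t$. Its estimates are uniform as $\mu\downarrow1$.

\begin{lemma}\label{lem:perc}
Fix $\mu_0$. There is $c=c(\mu_0)>0$ such that whenever $\mu\le\mu_0$, one can choose $\gamma\in[0,1)$ and $t\in(0,1)$ with
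\begin{gather}
c\chi\le\theta\le\chi/c,\qquad 1-r\ge c\chi,\qquad a_2\ge c,\qquad 1-d\gamma^2\ge c\chi,\label{eq:p0}\\
\Lambda(1-2t\varrho+t^2)\le1-c,\label{eq:p1}\\
\mu d_*\theta t^2\le(1-c)(1-d\gamma^2).\label{eq:p2}
\end{gather}
\end{lemma}
\begin{proof}
\emph{Poisson trees.} Put $k=\mu\theta$. Then $\mu=k/(1-e^{-k})$, so $1+k/2\le\mu\le e^{k/2}$. Consequently $r=\mu e^{-k}\le1/\mu$ and $\theta=k/\mu\le2\chi$. Also $\theta=1-r/\mu\ge\chi$.

Choose $\gamma=\mu^{-3/2}$ and $t=2\gamma/3$. Since $d\le\mu^2$, we have $1-d\gamma^2\ge\chi$ and $\mu d\theta t^2\le\frac89\chi$, which gives \eqref{eq:p2}. Since $1-\gamma^2\le3\chi\le3(1-r)$, we have $a_2\ge1/4$. This completes \eqref{eq:p0}.

The quantity $\varrho$ decreases in $r$. With $\xi=\mu^{-1/2}$, the bound $r\le\xi^2$ therefore gives
\[ \sqrt{1-\varrho^2}\le\frac{\xi+\xi^2+\xi^3}{1+\xi+\xi^2+\xi^3+\xi^4}\le\frac35, \]
where we used $1+\xi^4\ge\max\{\xi+\xi^3,2\xi^2\}$. Thus $\varrho\ge4/5$. Next, $t\ge\frac23e^{-3k/4}$ and $1-e^{-x}\le\sqrt{x/2}$, so $0<\frac45-t\le\frac2{15}+\sqrt{k/6}$. Using $\sqrt k\le(3+k^2)/4$, we find
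\[ 1-2t\varrho+t^2\le\frac9{25}+\Big(\frac45-t\Big)^2\le\frac9{25}+\frac4{225}+\frac{\sqrt k}9+\frac k6\le0.47+\frac k6+\frac{k^2}{36}. \]
On the other hand,
\[ \frac1\Lambda=\frac{e^k-1-k}{k^2}\ge\frac12+\frac k6+\frac{k^2}{24}. \]
As $1-2t\varrho+t^2\le1$, the left side of \eqref{eq:p1} is at most $1/1.03$.

\emph{Regular trees.} Here $\chi\ge1-2^{-1/2}$, and only finitely many $d\le\mu_0^2$ occur. So it suffices to give strict bounds that do not depend on $\lambda$. Choose $t=1/d$, so that the left side of \eqref{eq:p2} is at most $1-1/d$. Note that $\theta\ge\omega$ and $a_2\ge1-r$.

For $d=2$ take $\gamma=0.45$. Then $1-d\gamma^2=0.595$, which gives \eqref{eq:p2}. We have $\omega=2-1/\lambda>1/2$ and $r=2(1-\lambda)<0.6$, which gives \eqref{eq:p0} and $\varrho>0.8$. Since $\Lambda=2$, the left side of \eqref{eq:p1} is at most $0.9$.

For $d\ge3$ take $\gamma=0$, so that \eqref{eq:p2} holds and $\varrho^2=1-r$. The number $\omega$ is the positive fixed point of the concave map $x\mapsto\lambda(1-(1-x)^d)$. We have
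\[ \frac1{\sqrt d}\Big(1-\Big(\frac{d-1}{d+1}\Big)^d\Big)\ge\frac2{d+1}. \]
This is a direct check for $d=3$, and for $d\ge4$ it follows from $(\frac{d-1}{d+1})^d\le e^{-2}$. Since $\lambda\ge d^{-1/2}$, we conclude that $\omega\ge2/(d+1)$. Therefore
\[ \P(Z=j+1)\ge\frac{2(d-j)}{(j+1)(d-1)}\,\P(Z=j). \]
The cases $j=1,2$ give $r\le3/7$, so \eqref{eq:p0} holds and $\varrho>3/4$. The cases $j=2,3$ give
\[ \frac2\Lambda\ge2-\frac5{3(d-1)}+\frac2{3(d-1)^2}>2-\frac3d+\frac2{d^2}\ge2(1-2t\varrho+t^2). \]
The strict inequality reads $4/3>11/9$ for $d=3$. For $d\ge4$ it follows from $4d^2-15d+6>0$. This proves \eqref{eq:p1}.
\end{proof}

\subsection{Bounded $\mu$}
\begin{prop}\label{prop:bounded}
For every $\mu_0$ there is $\zeta_0>0$ such that the siblings are informative whenever $\mu\le\mu_0$ and $\zeta\le\zeta_0$.
\end{prop}
\begin{proof}
We will choose a small $\epsilon$, then a large $A$, and finally $\zeta_0$. In this proof $c,C$ may depend on $\mu_0$. The constant $C'$ may also depend on $\epsilon$, and $C''$ on both $\epsilon$ and $A$. We repeatedly use the bound $d^n\le\mu^{2n}\le e^{2\mu_0\chi n}$. We also use that a given descendant of $u$ at distance $n$ has label $1$ and lies outside the cluster of $u$ with probability at most $n\beta$, whatever the label of $u$.

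\emph{Step 1: better flags.} We claim that at all large levels there are flags with
\begin{equation}\label{eq:better}
\P_1(F)=(1-\epsilon)\theta,\qquad \P_0(F)\le C'\beta .
\end{equation}
Start from the flags of Lemma \ref{lem:flag}, and let $F$ be the event that some vertex of $L_n$ is flagged. Then $\P_1(F)\ge\theta_n$, where $\theta_n$ is the probability that the cluster of the root contains such a vertex. We have $\theta_0\ge c\theta$ and $\theta_{n+1}=\phi(\theta_n)$, where $\phi(x)=1-g(1-\lambda x)$.

The function $\phi(x)/x=\lambda\int_0^1g'(1-\lambda xs)\,ds$ is convex, with value $1$ and slope $-(1-r)/\theta$ at $x=\theta$. Hence $\phi(x)\ge(1+\epsilon(1-r))x$ for $x\le(1-\epsilon)\theta$. By \eqref{eq:p0}, we get $\theta_n\ge(1-\epsilon)\theta$ for some $n\le C'/\chi$. For this $n$, a first moment bound gives $\P_0(F)\le d^n(C\beta+Cn\beta\chi)\le C'\beta$. An independent coin flip gives \eqref{eq:better}. We use these flags from now on.

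\emph{Step 2: the statistic.} Take $\gamma,t$ from Lemma \ref{lem:perc}. Put $\gamma_0=t/\sqrt{a_2}\le C$ and $\ell=\lceil A/\chi\rceil$. We place flags on the vertices at depth $\ell+1$ of the sibling tree, and call a vertex \emph{active} if it is flagged or has a flagged descendant.

Let $u$ lie $n\le\ell$ levels above the flags. If $u$ is not active, put $V_n(u)=0$. Otherwise put $V_n(u)=\gamma^j$, where $j$ is the distance from $u$ to the deepest common ancestor of the flagged vertices in $L_n(u)$. A single vertex counts as its own common ancestor. At the root define
\[ V=\begin{cases}1&\text{if at least two children are active},\\ \min\{1,\gamma_0V_\ell(u)\}&\text{if $u$ is the only active child},\\ 0&\text{otherwise}.\end{cases} \]
Adding flags can only increase $V_n$ and $V$.

Call a flag \emph{stray} for $u$ if it lies below $u$, unless $u$ has label $1$ and the flag is in its cluster. For $n\le\ell+1$, the probability that a vertex $n$ levels above the flags has a stray flag is at most
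\begin{equation}\label{eq:stray}
d^n(C'\beta+n\beta\theta)\le C''\beta .
\end{equation}
In particular $\E_0V\le C''\beta=C''\zeta\chi$.

If $u$ has label $1$, then the vertices of its cluster at the flag level are flagged independently with probability $(1-\epsilon)\theta$. The flags in the cluster therefore have the following law. Put an \emph{ideal flag} on each such vertex whose own cluster is infinite, and keep each ideal flag independently with probability $1-\epsilon$.

\emph{Step 3: the first inequality.} Work under $\P_1$ and discard the stray flags, which can only increase $(1-V)^2$. If $Z_*\ge2$, there are two ideal flags that force $V=1$. If $Z_*=1$, there are at most two ideal flags that force $V\ge\min\{1,\gamma_0\gamma^N\}$, where $N$ refers to the cluster of the relevant child. In either case these flags are kept with probability at least $1-2\epsilon$.

We have $\E(1-\gamma_0\gamma^N)^2=1-2t\varrho+t^2$ and $\P(Z_*\ge1)\le\theta$. So \eqref{eq:Zstar} and \eqref{eq:p1} give
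\[ \mu\,\E_1(1-V)^2\le r+(1-r)(1-c)+2\epsilon\mu\theta . \]
By \eqref{eq:p0} we can fix $\epsilon$, depending only on $\mu_0$, so that
\begin{equation}\label{eq:first}
\mu\big(\E_1(1-V)^2+2\E_0V\big)\le1-c\chi+C''\zeta\chi .
\end{equation}

\emph{Step 4: the second inequality.} Let $s_n$ and $s_n'$ be the second moments of $V_n(u)$ given $\sigma_u\ne1$ and given $\sigma_u=1$. When there are ideal flags, their common ancestor is at distance $\min\{N,n\}$ from $u$. Together with \eqref{eq:stray}, this gives
\[ s'_n\le\theta(a_2+\gamma^{2n})+C''\beta . \]
If a vertex does not have label $1$, then each of its children is active with probability at most $C''\beta$. So two of them are active with probability at most $C''\beta^2$. Writing $\Gamma=d\gamma^2$, we obtain
\[ s_0\le C'\beta,\qquad s_{n+1}\le C''\beta^2+\Gamma(s_n+\beta s'_n),\qquad \E_0V^2\le C''\beta^2+d_*\gamma_0^2(s_\ell+\beta s'_\ell). \]
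We sum the recursion using $\gamma^2\le\Gamma\le1-c\chi$, and get
\[ s_\ell+\beta s'_\ell\le\frac{\beta\theta a_2}{1-\Gamma}+\beta\,\Gamma^\ell\big(C'+(\ell+1)\theta\big)+C''\beta\zeta . \]
Now $\gamma_0^2a_2=t^2$, $\Gamma^\ell\le e^{-cA}$ and $(\ell+1)\theta\le C(1+A)$. Therefore \eqref{eq:p2} yields
\begin{equation}\label{eq:second}
\frac{\mu\,\E_0V^2}\beta\le1-c+C'(1+A)e^{-cA}+C''\zeta .
\end{equation}
Choose $A$ large and then $\zeta_0$ small. The right sides of \eqref{eq:first} and \eqref{eq:second} are then less than $1$, and they do not depend on the level. This is \eqref{eq:crit}.
\end{proof}

\section{Main Theorem and Sharpness}\label{sec:proof}
\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:reduce} we may take $\Delta=M_\eta$.

(a) Recall that $\beta\le\zeta\le3/q$, and let $q_0$ be large. If $\mu\ge C_1\log q$, then Proposition \ref{prop:hell} applies, because $q\lambda^2d\ge q\ge C_1\log q$. This covers every $\lambda<0$, since then $\mu\ge1/|\lambda|\ge q-1$. Otherwise $\lambda>0$ and $\mu^5\beta\le3(C_1\log q)^5/q\le c_*$. The siblings are informative by Lemma \ref{lem:largemu} if $\mu\ge\mu_*$, and by Proposition \ref{prop:bounded} if $\mu\le\mu_*$. Proposition \ref{prop:ent} finishes the proof.

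(b) By (a) we may assume that $q<q_0$. Put $s_*=C_1\log q_0\ge2$. If $\lambda^2d\ge s_*$, then Proposition \ref{prop:hell} applies. Otherwise $C_0(1-\lambda)\le s_*$. For $C_0\ge2s_*$ this gives $\lambda\ge1/2$ and $\mu\le2s_*$. Moreover
\[ \chi\ge1-\frac1{\lambda^2d}\ge\frac{C_0(1-\lambda)}{s_*}, \]
so $\zeta\le s_*/C_0$. For large $C_0$, Propositions \ref{prop:bounded} and \ref{prop:ent} apply with $\mu_0=2s_*$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
Let $x_m=\E(qW^{(m)}(1)-1)^2\le q$, so that $\tilde E_m\le1/q+\sqrt{x_m}$. We first show that, given that the root has $k$ children, its value of this quantity is at most
\begin{equation}\label{eq:local}
k\lambda^2x_m+C(q)^kx_m^2 .
\end{equation}
This is the usual expansion near the uniform posterior, as in \cite{Sly}.

Let $\xi_1,\dots,\xi_k$ be independent copies of $qW^{(m)}-\one$. Put
\[ Q_i=\prod_{j=1}^k(1+\lambda\xi_j(i)),\qquad \bar Q=\frac1q\sum_iQ_i,\qquad D=\frac1q\sum_i(Q_i-\bar Q)^2\le q\bar Q^2 . \]
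By Bayes' rule, the quantity to be bounded is $\E[D/\bar Q]$. We have
\[ D/\bar Q\le D-D(\bar Q-1)+q\bar Q(\bar Q-1)^2,\qquad \E D\le(1+\lambda^2x_m)^k-1 . \]
Since $\sum_i\xi_j(i)=0$, every monomial of $\bar Q-1$ involves at least two children. The same is then true of the last two terms above. A monomial in which some child has degree one has mean zero, and each of the others has mean at most $C(q)^kx_m^2$ in absolute value. This proves \eqref{eq:local}.

(i) Averaging over $k$ gives $x_{m+1}\le\lambda^2dx_m+Cx_m^2$, with $C$ depending on $q$ and $d$. Thus $x_m\to0$ if $\eta$, and hence $x_0$, is small.

(ii) By the theorem of Sly quoted in the introduction, choose $d_1$ and $\lambda>0$ with $\lambda^2d_1<1$ such that $\lim E_m=1/q+\delta$ on the $d_1$-regular tree, with $\delta>0$. Give each vertex $d_1$ children with probability $1-\epsilon$, and $d_2>d_1$ children otherwise. This tree contains the $d_1$-regular tree, so $\lim E_m\ge1/q+\delta$.

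By \eqref{eq:local}, we have $x_{m+1}\le\lambda^2d_1x_m+Cx_m^2+q\epsilon$, with $C$ independent of $d_2$ and $\epsilon$. For small $\epsilon$ and $\eta$, it follows that $x_m\le\delta^2/4$ for all $m$, whatever $d_2$ is. Hence $\tilde E_m\le1/q+\delta/2$. Taking $d_2$ large makes $\lambda^2d$ as large as we like.
\end{proof}

\section{The Algorithm}\label{sec:alg}
We follow the scheme of \cite{MNS,CS20,GP}. We delete a neighborhood, label the rest of the graph roughly, estimate the noise from vertices of high degree, and run belief propagation. Throughout this section $\lambda^2d>1$, and constants may depend on $q,a,b$.

\subsection{Black-box Algorithm}
We use the following special case of the theorem of Dong and McKenzie on outlier eigenspaces \cite[Section 2.3]{DM}. Let $t=\operatorname{sign}(\lambda)\sqrt d$. The \emph{Bethe Hessian} of a graph with adjacency matrix $A$ and degree matrix $D$ is $(t^2-1)I+D-tA$. Put $k=q$ if $\lambda>0$, and $k=q-1$ if $\lambda<0$.

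\begin{thmnn}[\cite{DM}]
Suppose the communities have exactly equal sizes. There is $c>0$ such that the following holds with probability $1-o(1)$. The $k$ smallest eigenvalues of the Bethe Hessian are negative. If $x$ is constant on each community and sums to zero, then its projection onto the span of their eigenvectors has norm at least $c\|x\|_2$.
\end{thmnn}

\begin{lemma}\label{lem:bb}
There are $c_1>0$, a finite alphabet and a polynomial time algorithm with the following property. Take a block model on $n-O(1)$ vertices, with edge probabilities $a/n$ and $b/n$ and community sizes $n_i=n/q+O(\sqrt n)$. The algorithm assigns a symbol $\tau_v$ to each vertex. If $\Delta_{i\alpha}$ is the fraction of community $i$ that receives the symbol $\alpha$, then with probability $1-o(1)$ we have $\|x^{\top}\Delta\|_2\ge c_1\|x\|_2$ for all $x\in\mathbb R^q$.
\end{lemma}
\begin{proof}
We first remove the assumption of equal sizes. Eigenvectors with negative eigenvalue vanish on isolated vertices. So they depend only on the labelled graph $G^\circ$ obtained by deleting those vertices. If $p_{uv}$ denotes the edge probability, an isomorphism class with $m_i$ vertices of label $i$ has probability
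\[ \frac1{|\mathrm{Aut}\,G^\circ|}\prod_i\frac{n_i!}{(n_i-m_i)!}\prod_{uv\in G^\circ}\frac{p_{uv}}{1-p_{uv}}\prod_{\text{all pairs }uv}(1-p_{uv}). \]
Compare this with the model having $n_0=\lceil n/q\rceil$ vertices in each community. With probability arbitrarily close to $1$, there are $O(n)$ edges and $m_i=(1-e^{-d})n/q+O(\sqrt n)$. On this event the logarithm of the ratio of the two probabilities is
\[ \sum_i(n_i-n_0)\log\frac{n_0}{n_0-m_i}+O(1)=d\sum_i(n_i-n_0)+O(1)=O(1). \]
So the conclusion of \cite{DM} holds in our model too, with a smaller $c$.

Let $\xi_v\in\mathbb R^k$ be $\sqrt n$ times the vector of entries at $v$ of the $k$ orthonormal eigenvectors, and let $\bar\xi_i$ be its average over community $i$. Then $\|\sum_ix_i\bar\xi_i\|_2\ge c\|x\|_2$ whenever $\sum_ix_i=0$. The average of $\|\xi_v\|_2^2$ is at most $q$. So replacing $\xi_v$ by $0$ outside a large fixed ball, and rounding to a fine fixed grid, changes each $\bar\xi_i$ by as little as we like. Let $\tau_v$ be the result. This proves the bound when $\sum_ix_i=0$. The general case follows because the entries of $x^\top\Delta$ sum to $\sum_ix_i$.
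\end{proof}

\subsection{Algorithm}
The algorithm has integer parameters $m,h,K$. Let $U$ be the set of the first $K$ vertices, and call a vertex of $U$ an \emph{anchor} if its degree is at least $h$. Write $B(v,m)$ for the ball of radius $m$ around $v$. For each $v\notin U$, do the following.
\begin{enumerate}
\item Run the algorithm of Lemma \ref{lem:bb} on the graph with $U\cup B(v,m-1)$ removed, obtaining $\tau$.
\item For each anchor, compute the empirical distribution of $\tau$ on its neighbors. Group together anchors whose distributions are within Euclidean distance $c_1|\lambda|/2$, and order the groups by their first members.
\item Let $\hat P$ be the matrix whose rows are the distributions of these first members. Let $\hat\Delta$ be the stochastic matrix nearest to $M^{-1}\hat P$.
\item Use belief propagation on $B(v,m)$ to compute the posterior at $v$, given $\tau$ at distance $m$ and the noise matrix $\hat\Delta$. Output the most likely label.
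\end{enumerate}
If $v\in U$, or there are not exactly $q$ groups, or the ball is not a tree, output the label $1$.

\begin{proof}[Proof of Theorem \ref{thm:alg}]
Any $\Delta$ as in Lemma \ref{lem:bb} has a right inverse of norm at most $1/c_1$. As in Lemma \ref{lem:reduce}, it can therefore simulate $M_\eta$ for some $\eta>0$ depending only on $c_1$. By Theorem \ref{thm:main}, fix $m$ such that $\tilde E_m\ge\lim_jE_j-\epsilon/3$ for the noise $M_\eta$.

Fix $v$. With probability $1-o(1)$, the ball $B(v,m)$ is a tree that avoids $U$ and its neighbors, and it can be coupled with the labelled Poisson tree. Condition on $B(v,m-1)$ and its labels. The graph used in Step 1 is then within $o(1)$ in total variation of a block model on the remaining vertices. Lemma \ref{lem:bb} applies, and the matrix $\Delta$ is asymptotically independent of the labels in the ball given its shape.

The edges from $U$ and from level $m-1$ to the remaining vertices have not yet been examined. Up to $o(1)$ in total variation, the symbols at level $m$ are therefore independent noisy labels with matrix $\Delta$. Likewise, the neighbors of an anchor $u$ give independent samples from row $\sigma_u$ of $M\Delta$. Different rows of $M\Delta$ are at distance at least $c_1|\lambda|$.

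Let $\delta>0$ be small, and take $K=\lceil K'/\P(\mathrm{Pois}(d)\ge h)\rceil$. Choose $K'$ large and then $h$ large. With probability at least $1-\epsilon/3-o(1)$, every community contains an anchor, and every anchor's distribution is within $\delta$ of its row. On this event the groups are the communities of the anchors, in an order that does not depend on $v$. After this reordering, $\|\hat\Delta-\Delta\|\le C\delta$. Using $\hat\Delta$ in place of $\Delta$ costs at most $Cd^m\delta$ in success probability, which is less than $\epsilon/3$ for small $\delta$. The accuracy is thus at least $\lim_jE_j-\epsilon-o(1)$.

For the upper bound, take any estimator, and reveal each label independently with probability $\delta$. By the law of large numbers, the revealed labels identify a permutation whose accuracy is within $o(1)$ of the best one. So it suffices to bound the probability of guessing $\sigma_v$ from the graph and the revealed labels.

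Reveal in addition all labels outside $B(v,m-1)$. With probability at least $1-\delta md^m-o(1)$, the ball $B(v,m)$ is a tree, no label in $B(v,m-1)$ is revealed, and all communities have size $n/q+o(n)$. The non-edges then change the relative weights of the labellings of the ball by factors $1+o(1)$, so the posterior at $v$ is $X^{(m)}+o(1)$. The accuracy is therefore at most $E_m+\delta md^m+o(1)$. Let $\delta\to0$ and then $m\to\infty$.
\end{proof}

\end{document}
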